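\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PR}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\oo}{\mathfrak o}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HC}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\coker}{coker}
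\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{example}{Example}

\title{Large Selmer Groups from Modular Points on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $E/\Q$ and $A/\Q$ be elliptic curves, $A$ without complex multiplication. Under several hypotheses, Hatton found an element of order $p^n$ in the Selmer group of $E$ over a non-split Cartan field $L_n$ of $A$. We show, with no further hypothesis, that the $p$-Selmer group over $L_n$ has order at least $p^{p^{n-c}}$ for large $n$, where $c$ is a constant. If $A$ is not potentially supersingular at $p$, we find $p^{n-k-c}$ independent elements of order $p^k$ for every $k\le n-c\log n$.
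\end{abstract}

\section*{INTRODUCTION}

Fix an elliptic curve $E/\Q$, with conductor $N_E$ and modular parametrisation $\phi_E:X_0(N_E)\to E$, and an elliptic curve $A/\Q$ without complex multiplication. A cyclic subgroup $C\subset A$ of order $N_E$ gives a \emph{modular point} $\phi_E(A,C)$, and the curves isogenous to $A$ give \emph{higher modular points} in the same way. These points are defined over the fields $K_N$ cut out by the projective Galois action on $A[N]$.

Let $p$ be a prime and $M$ the prime-to-$p$ part of $N_E$. Put $F=K_M$ and $F_n=K_{p^{n+1}M}$, so that $\Gal(F_n/F)$ is a subgroup of $G_n=\PGL_2(\Z/p^{n+1}\Z)$. Let $A_n\subset G_n$ be a non-split Cartan subgroup and $L_n$ the subfield of $F_n$ fixed by $A_n\cap\Gal(F_n/F)$. The degree of $L_n$ grows like $p^{2n}$.

Harris \cite{Har} used higher modular points to show that Mordell--Weil ranks grow in such division towers. For $A=E$, Wuthrich \cite[Theorem 21]{Wu} applied Kolyvagin's derivative construction \cite{Ko} to them and obtained, under suitable conditions, the bound $\#\Sel^{p^n}(E/L_n)\ge p^n$. Hatton \cite{Hat} proved that $\Sel^{p^n}(E/L_n)$ has an element of order $p^n$ when $p>3$ and all of the following hold:
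\begin{itemize}
\item $A$ is semistable, $\ord_p(\Delta_A)=1$, and the rational cyclic isogenies of $A$ have degree prime to $N_E$;
\item at $p$, the curve $E$ is good ordinary and non-anomalous, or non-split multiplicative, or split multiplicative with $p\nmid\ord_p(\Delta_E)$;
\item the mod $p$ representations of $A$ and $E$ are surjective;
\item $a_\ell(A)^2-4\ell$ is a square modulo $p$ for each prime $\ell\mid N_E$ at which $A$ is good.
\end{itemize}
We know of no later improvement. Our main result is that these Selmer groups are in fact doubly exponentially large, and that none of the conditions is needed for this. Put $\nu=2$ if, at $p$, the curve $A$ is potentially supersingular and $E$ is not potentially good ordinary. Put $\nu=1$ in all other cases.

\begin{theoremA}
Let $E/\Q$ be any elliptic curve, $A/\Q$ any elliptic curve without complex multiplication and $p$ any prime. There is an integer $c=c(E,A,p)$ such that, for all $k\ge1$ and $n\ge \nu k+c(1+\log k)$,
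\[\Sel^{p^k}(E/L_n)\supseteq(\Z/p^k\Z)^r\qquad\text{with}\quad r=p^{\,n-\nu k-c}.\]
If $E$ is potentially supersingular at $p$, this holds with $r=p^{\,2(n-\nu k-c)}$ for all $n\ge\nu k+c$.
\end{theoremA}

Taking $k=1$ raises the lower bound for $\log_p\#\Sel^{p^n}(E/L_n)$ from $n$ to a positive multiple of $p^n$. When $E$ is potentially supersingular, the bound for each fixed $k$ has the exact order of magnitude, since $\dim\Sel^p(E/L_n)=O(p^{2n})$.

Theorem A stops just short of $k=n$. At that end we remove most of the earlier hypotheses. The following contains Hatton's theorem.

\begin{theoremB}
Let $p$ be an odd prime with $p^2\nmid N_E$ and $-p<\ord_p j(A)<0$. If $p\mid N_E$, assume that $E$ has no rational $p$-isogeny. Then $\Sel^{p^n}(E/L_n)$ has an element of order $p^n$ for every $n\ge1$.
\end{theoremB}

When $E$ is not potentially supersingular, the proof of Theorem A uses only one modular point. It shows that the dual Selmer group $X$ over $F_\infty=\bigcup F_n$ is not killed by a power of $p$. Global duality then forces $X$ to be large. This is the absence of pseudo-null submodules, which Ochi and Venjakob \cite{OV} proved over $\mathrm{GL}_2$-extensions. We obtain it from a Selmer complex, in the manner of \cite{Ne} and \cite{MR}. We do not need to know whether $X$ is torsion, a question studied in \cite{RS}.

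The main step is the descent to $L_n$. We exhibit quotients of the Cartan coinvariants of $X$ which have length $\gg d^2$, exponent at most $p^d$, and only $O(d^{2-\delta})$ generators for some $\delta>0$. Such groups must have many large cyclic factors. The bound on the generators adapts an argument of Marshall \cite{Mar} for the split torus. For supersingular $E$ the growth has a local cause, as it does in Kurihara's work \cite{Ku} on the cyclotomic tower. Theorem B comes from a closer study of the derivative class of \cite{Wu} and \cite{Hat}.

Several questions remain. We do not know whether the term $\log k$ or the case $\nu=2$ can be dispensed with, and we have no matching upper bound unless $E$ is potentially supersingular. As in the earlier work, we cannot separate the rank from the Shafarevich--Tate group. Theorem A does show that if the rank of $E(L_n)$ is $o(p^n)$, then $\Sh(E/L_n)$ has $\gg p^n$ independent elements of order $p^k$ for each fixed $k$.

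\section{PRELIMINARIES}

The letter $c$ stands for constants that depend only on the fixed data and may change from line to line. The word ``bounded'' and the symbols $O$ and $\gg$ are used in the same sense. We write $Z^\vee$ for a Pontryagin dual.

For a $p$-primary abelian group $Z$, let $r_k(Z)$ be the largest $r$ such that $Z$ contains $(\Z/p^k\Z)^r$. We will use the following facts about a homomorphism $f:Z\to Z'$ without comment. If $p^c$ kills $\ker f$, then $r_k(Z')\ge r_{k+c}(Z)$. If $p^c$ kills $\coker f$, then $r_k(Z)\ge r_{k+c}(Z')$. In all cases $r_k(\ker f)\ge r_k(Z)-r_1(Z')$. Since $\Sel^{p^k}$ maps onto $\Sel^{p^\infty}[p^k]$, it is enough for Theorem A to bound $r_k(\Sel^{p^\infty}(E/L_n))$ from below.

Let $\OO$ be the ring of integers of the unramified quadratic extension of $\Q_p$, and let $\iota:x\mapsto\bar x$ be its conjugation. Identify $T_pA$ with $\OO$. Every endomorphism of $T_pA$ is uniquely $a+b\iota$ with $a,b\in\OO$, and we may take $A_n$ to be the image of $A_\infty=\OO^\times/\Z_p^\times$. The group $A_n$ acts simply transitively on $\PR^1(\Z/p^{n+1}\Z)$, so it meets every Borel subgroup trivially.

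By Serre \cite[Chapter IV]{Se}, $G=\Gal(F_\infty/F)$ is open in $\PGL_2(\Z_p)$. In particular there are only finitely many choices of $A_\infty$ up to conjugation by $G$. Put
\[U_n=\ker\big(\PGL_2(\Z_p)\to G_n\big),\qquad H_n=G\cap A_\infty U_n=\Gal(F_\infty/L_n),\qquad H_\infty=G\cap A_\infty.\]
Fix $n_0\ge2$ such that $U=U_{n_0}$ lies in $G$; we enlarge $n_0$ when convenient. The group $U$ is uniform, hence torsion-free, and $U^{p^j}=U_{n_0+j}$. For $n\ge n_0$ we have $H_n=H_\infty U_n$ and $[H_n:H_{n+1}]=p^2$.

For a finite place $w$ of $F_\infty$, let $D_w\subset G$ be its decomposition group and $\Gamma_w=D_w\cap U$.

\begin{lemma}\label{dec}
\begin{enumerate}
\item If $w\nmid p$ and $A$ is potentially good at $w$, then $F_\infty/F_{n_0}$ is unramified at $w$.
\item If $A$ is potentially multiplicative at $w$, or if $w\mid p$ and $A$ is potentially good ordinary at $w$, then $D_w$ is open in a Borel subgroup.
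\item If $w\mid p$, then the inertia subgroup is open in $D_w$. If moreover $A$ is potentially supersingular at $p$, then $D_w$ has dimension $1$ or $3$.
\item If $\dim D_w\ge2$, then $L_n$ has a bounded number of places with the same residue characteristic as $w$.
\item Suppose that $\dim D_w=1$ for $w\mid p$. Call a place $u\mid p$ of $L_n$ \emph{exceptional} if $\Gamma_w\subset H_n$ for $w\mid u$. The number of exceptional places is bounded. If $u$ is not exceptional and $w\mid u$, then
\[\Gamma_w\cap H_{n+k}=(\Gamma_w\cap H_n)^{p^k}\qquad\text{for all }k\ge0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the inertia group is finite and $U$ is torsion-free. Parts (2) and (3) follow from the theory of the Tate curve and the description of the local Lie algebras in \cite[Appendix to Chapter IV]{Se}. The ordinary case uses that $A$ has no complex multiplication.

For any Borel subgroup $B$, the product map $A_\infty\times B\to\PGL_2(\Z_p)$ is a homeomorphism. So in (4) the double cosets $H_\infty gD_w$ are open in $G$, and there are finitely many of them.

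In (5), $\Gamma_w$ is generated by the class of some $\exp(\xi)$ with $\xi=a+b\iota\equiv0\pmod{p^{n_0+1}}$. By Cayley--Hamilton, $\exp(s\xi)$ is a scalar plus a unit multiple of $s\xi$ for $s\in\Z_p$. It therefore lies in $H_n$ exactly when $p^{n+1}\mid sb$, and this gives the displayed formula. Now write $\xi$ as a scalar plus $p^i\xi_0$, with $\xi_0$ non-scalar modulo $p$, and let $n\ge i$. If $g\Gamma_wg^{-1}\subset H_n$, then $g\xi_0g^{-1}$ reduces to a generator of the ring $\OO/p^{n+1-i}$. Its characteristic polynomial leaves at most two choices for this generator, and the centraliser of each is $A_{n-i}$. Hence $g$ lies in one of two cosets of $A_\infty U_{n-i}$, and so in one of a bounded number of cosets of $H_n$.
\end{proof}

\section{HIGHER MODULAR POINTS}

This section contains the two facts about modular points that we need. The first goes back to Harris \cite{Har}.

\begin{proposition}\label{point}
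The torsion subgroup of $E(F_\infty)$ is finite, and $E(F_\infty)$ contains a higher modular point of infinite order.
\end{proposition}

\begin{proof}
For $N\ge1$ write $E(F_\infty)[N]\cong\Z/a\Z\times\Z/ab\Z$. As $G$ has finite abelianisation, $F_\infty$ contains finitely many roots of unity, so the Weil pairing bounds $a$. As $F_\infty/\Q$ is Galois, $a\cdot E(F_\infty)[N]$ is the kernel of a rational cyclic isogeny of degree $b$. So $b$ is bounded too.

As $D$ runs over the cyclic subgroups of $A$ of $p$-power order, the curves $A/D$ are pairwise non-isomorphic. Together with any cyclic subgroups of order $N_E$, they give infinitely many points of $X_0(N_E)(F_\infty)$. Since $\phi_E$ is finite, their images cannot all be torsion.
\end{proof}

By inflation--restriction, the maps
\begin{equation}\label{res}
\HC^1(L,E[p^\infty])\to\HC^1(F_\infty,E[p^\infty])^{\Gal(F_\infty/L)}\qquad(F\subset L\subset F_\infty)
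\end{equation}
therefore have kernels and cokernels of bounded exponent. The same holds with restricted ramification.

For the rest of this section, assume the hypotheses of Theorem B with $p\mid N_E$. The optimal curve isogenous to $E$ has Manin constant prime to $p$ by \cite[Corollary 4.1]{Maz}. As $E$ has no $p$-isogeny, we may choose $\phi_E$ with the same property.

Fix an embedding $\overline\Q\subset\overline\Q_p$. Then $A$ is a quadratic twist of the Tate curve with some parameter $q\in\Q_p^\times$, where $0<\ord_p(q)<p$. Let $B\subset A$ be the subgroup $\mu_M$. For $D\subset A$ cyclic of order $p^{n+1}$, put
\[Q_{A,D}=\phi_E\big(A/D,\ (A[p]+B+D)/D\big)\in E(F_n).\]
Up to rational torsion points, these satisfy
\[\sum_{D'\supset D}Q_{A,D'}=a_p(E)\,Q_{A,D},\qquad\sum_{\#D=p}Q_{A,D}=0,\]
where $D'$ is cyclic of order $p^{n+2}$; see \cite[Section 3]{Hat}. Indeed, the first is the Hecke relation at $p$. The second sum is the value of a morphism $X_0(M)\to E$, which is constant because $E$ is new at $p$, and is torsion at a rational cusp.

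Since $E(\Q)[p]=0$, both relations are exact in $E(F_\infty)\otimes\Z_p$. Let $I$ be the module of locally constant functions $\PR(T_pA)\to\Z_p$, and let $e_D\in I$ be the characteristic function of the set of lines reducing to $D$. As $a_p(E)=\pm1$, we obtain a $G$-homomorphism
\[\pi:I\to E(F_\infty)\otimes\Z_p,\qquad e_D\mapsto a_p(E)^n\,Q_{A,D},\]
which kills the constant functions.

\begin{proposition}\label{pdiv}
The group $G$ contains every unipotent element fixing the line $T_p\mu_{p^\infty}\subset T_pA$. If $D$ is generated by $q^{1/p}$, then $Q_{A,D}$ is not divisible by $p$ in $E(F_\infty)$ modulo torsion.
\end{proposition}

\begin{proof}
If a field $K$ of characteristic zero does not contain $\mu_p$, an element of $K$ that becomes a $p$-th power in an abelian extension is already a $p$-th power. Let $K_0=\Q_p^{\rm tame}(\mu_{p^\infty})$, which is abelian over $\Q_p^{\rm ur}$. It follows that $q$ and $1+p$ are independent in $K_0^\times$ modulo $p$-th powers. Hence
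\[\Omega=K_0\big(q^{1/p^\infty},(1+p)^{1/p^\infty}\big)\]
has Galois group $\Z_p^2$ over $K_0$. We have $F\subset K_0$ and $F_\infty\subset\Omega$, and the first claim follows.

Put $K=\Q_p^{\rm ur}(q^{1/p})$. Over $K$, the curve $E$ is a Tate curve with parameter $q_E\in\Q_p^\times$. The point $Q_{A,D}$ is the value of $\phi_E$ at the Tate curve with parameter $q^{1/p}$ and subgroup $\mu_{N_E}$. Near the cusp $\infty$, the map $\phi_E$ is given by a power series over $\Z_p$ whose linear coefficient is the Manin constant. So $Q_{A,D}$ is represented by some $u\in K^\times$ with
\[0<\ord_p(u-1)=\ord_p(q)/p<1.\]
The field $\Omega$ contains all $p$-power roots of $q_E$. Thus every torsion point of $E(\Omega)$ lies in $pE(\Omega)$, and if the second claim fails then $u$ is a $p$-th power in $\Omega$. By Kummer theory over $K_0(q^{1/p})$ and the remark at the start of the proof,
\[u=(q^{1/p})^i(1+p)^jy^p\qquad\text{with }y\in K^\times,\ 0\le i,j<p.\]
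Valuations give $i=0$. Then $u-1\equiv(y-1)^p\pmod p$, so $\ord_p(y-1)$ is positive, hence at least $1/p$. This gives $\ord_p(u-1)\ge1$, a contradiction.
\end{proof}

\section{REPRESENTATIONS OF $\PGL_2(\Z_p)$}

The prime $p$ is again arbitrary. Let $\Lambda=\Z_p[[U]]$, with maximal ideal $\m$. We recall some standard facts, for which see \cite[Section 3]{Ve}. The graded ring $\gr\Lambda$ is a polynomial ring over $\F_p$ in four variables, and its degree one part is spanned by the symbol $X_0$ of $p$ and by $U/U^p$. The \emph{dimension} of a finitely generated $\Lambda$-module $X$ is the Krull dimension of $\gr X$, that is, the degree of the Hilbert polynomial $d\mapsto\len(X/\m^dX)$. It equals $4-i$, where $i$ is minimal with $\Ext^i_\Lambda(X,\Lambda)\ne0$. If $X\neq0$ has no $p$-torsion, then $\dim X/pX<\dim X$.

The description by $\Ext$ groups has the following consequence.
\begin{equation}\label{pure}
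\text{If $\dim Z\le2$ and $Y$ has projective dimension at most $1$, then $\Hom_\Lambda(Z,Y)=0$.}
\end{equation}
This holds whether $Y$ is a module over $\Lambda$ or over $\Lambda[1/p]$. Our aim in this section is the following.

\begin{theorem}\label{alg}
Let $X$ be a finitely generated $\Z_p[[G]]$-module such that $X/X[p^\infty]$ has dimension at least $3$. Then there is a constant $c$ such that
\[r_k\big((X^\vee)^{H_n}\big)\ge p^{n-k-c}\qquad\text{whenever }k\ge1\text{ and }n\ge k+c(1+\log k).\]
\end{theorem}

For fixed $k$ this is sharp, as is shown by $X=\Z_p[[G/N]]$ with $N\cong\Z_p$ unipotent. We will study the finite groups
\[Q_d=(X/\m^dX)_{H_\infty}.\]
First we bound their number of generators. The idea of comparing the invariants of conjugate subgroups is Marshall's \cite{Mar}.

\begin{lemma}\label{upper}
Let $Y$ be a finitely generated $\F_p[[G]]$-module of dimension at most $2$. Then $\dim_{\F_p}Y_{H_n}=O\big(p^{2n}(3/4)^n\big)$.
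\end{lemma}

\begin{proof}
Put $V=Y^\vee$. For $n_0\le l\le n$ let
\[J(l,n)=(A_\infty\cap U_l)U_n,\qquad v(l,n)=\dim_{\F_p}V^{J(l,n)}.\]
The ideal $\m^{3p^j}$ kills $\F_p[U/U^{p^j}]$, so $v(l,n)\le\dim_{\F_p} Y_{U_n}=O(p^{2n})$.

Suppose that $n-l\ge n_0+2$. Write $\OO=\Z_p[\eta]$, so that $\gamma=\exp(p^{l+1}\eta)$ generates $A_\infty\cap U_l$, and let $g=\exp(p^{n-l-1}\iota)\in U$. Then
\[g\gamma g^{-1}\gamma^{-1}\equiv1+p^n(\bar\eta-\eta)\iota\pmod{p^{n+1}},\]
and $g$ commutes with $\gamma^p$ modulo $p^{n+1}$. So $J=J(l,n)$ and $J'=gJg^{-1}$ are distinct groups lying between $J(l+1,n)$ and $J(l,n-1)$. They have index $p^2$ in the pro-$p$ group $J(l,n-1)$, so the group they generate has index at most $p$. Therefore $V^J\cap V^{J'}$ has dimension at most $p\,v(l,n-1)$. Since $V^J+V^{J'}$ is fixed by $J(l+1,n)$, we get
\[2v(l,n)\le v(l+1,n)+p\,v(l,n-1).\]
Now $(1+p^{-1})/2\le3/4$, so induction on $n-l$ gives $p^{-2n}v(l,n)=O((3/4)^{n-l})$. Finally, $H_n$ contains $J(n_0,n)$.
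\end{proof}

Next we bound the length of $Q_d$ from below.

\begin{lemma}\label{lower}
If $X$ has dimension $3$ and no $p$-torsion, then $\len Q_d\gg d^2$ for large $d$.
\end{lemma}

\begin{proof}
The map $\alpha(a)=a/\bar a$ identifies $A_\infty$ with the group of units of norm one in $\OO$. Let $\mu$ be the torsion subgroup of the latter, which has order $p+1$ for odd $p$ and order $6$ for $p=2$. Write $H_\infty=\Delta\times\gamma^{\Z_p}$ with $\Delta$ cyclic of finite order $h$, and put $M_d=(X/\m^dX)_\Delta$. We first show that
\begin{equation}\label{cubic}
\len M_d\gg d^3.
\end{equation}
For this we may extend scalars to $\OO$. For $\zeta\in\mu$ let $u_\zeta=\exp(p^{n_0+1}\zeta\iota)\in U$, and define
\[x=\sum_{\zeta\in\mu}\zeta^{-1}[u_\zeta],\qquad y=\sum_{\zeta\in\mu}\zeta\,[u_\zeta]\qquad\text{in }\OO[[U]].\]
For $\delta\in\Delta$ we have $\delta u_\zeta\delta^{-1}=u_{\alpha(\delta)\zeta}$. Hence $\delta x\delta^{-1}=\alpha(\delta)x$ and $\delta y\delta^{-1}=\alpha(\delta)^{-1}y$. With $e=\sum_{\delta\in\Delta}\delta$, orthogonality of characters gives
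\begin{equation}\label{orth}
hx^h=\sum_{s=0}^{h-1}x^{h-s}ex^s,\qquad hy^h=\sum_{s=0}^{h-1}y^{h-s}ey^s.
\end{equation}
In suitable coordinates $X_0,\dots,X_3$ on $\gr\OO[[U]]$, the symbol of $[u_\zeta]-1$ is $\zeta X_1+\zeta^{-1}X_2$. For odd $p$, the symbols of $x$ and $y$ are therefore $X_1$ and $X_2$. For $p=2$, we use $u_{-\zeta}=u_\zeta^{-1}$ and $u-u^{-1}\equiv2(u-1)-(u-1)^2\pmod{\m^3}$, and find the symbols $X_0X_1+X_2^2$ and $X_0X_2+X_1^2$. In both cases the two symbols are coprime.

Put $\overline X=X/\m^dX$, which has length $\gg d^3$. By coprimality, $\overline X/(x^h\overline X+y^h\overline X)$ has length $O(d^2)$. So does $\overline X/h\overline X$, because $\dim X/pX\le2$. Hence $hx^h\overline X+hy^h\overline X$ has length $\gg d^3$. By \eqref{orth}, this group lies in a sum of $2h$ homomorphic images of $e\overline X$, and $e\overline X$ is a quotient of $M_d$. This proves \eqref{cubic}.

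Now let $t=\gamma-1$, so that $Q_i=M_i/tM_i$. Choose $b$ with $\gamma^{p^b}\in U$. Since $t^{p^b}\equiv\gamma^{p^b}-1\pmod p$, the operator $t^{p^b}$ maps $\m^{i-1}X$ into $\m^iX$. Thus $t^{p^b}M_i$ is a quotient of $M_{i-1}$. For $1\le i\le d$ it follows that
\[p^b\len Q_d\ \ge\ p^b\len Q_i\ \ge\ \len\big(M_i/t^{p^b}M_i\big)\ \ge\ \len M_i-\len M_{i-1}.\]
Summing over $i$ gives $dp^b\len Q_d\ge\len M_d\gg d^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
We may replace $X$ by a quotient, so we assume that it has no $p$-torsion. If $\dim X=4$, there is a non-zero $\Lambda$-map $X\to\Lambda$, and hence a non-zero $G$-map $X\to\Z_p[[G]]$. Its composite with the projection to $\Z_p[[G/N]]$ is non-zero for a small enough subgroup $N\cong\Z_p$ of $U$. This last module has dimension $3$, no $p$-torsion, and projective dimension $1$ over $\Lambda$. By \eqref{pure}, the image of $X$ in it has dimension $3$. So we may assume that $\dim X=3$.

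Let $d=p^j$ with $j$ large. Since $(1+T)^{p^{j+k}}\equiv1\pmod{(p^k,T^{d})}$, the group $U_{n_0+j+k}$ acts trivially on $X/(p^kX+\m^dX)$. Thus $Q_d/p^kQ_d$ is a quotient of $X_{H_n}$ for $n=n_0+j+k$.

The case $k=1$ and Lemma \ref{upper}, applied to $X/pX$, show that $Q_d$ has at most $c_1d^2(3/4)^j$ cyclic factors. Each factor has length at most $d$, because $p^d\in\m^d$. By Lemma \ref{lower}, the total length is at least $c_2d^2$ with $c_2>0$. Separating the factors of length less than $k$ from the others, we find
\[c_2d^2\le k\,c_1d^2(3/4)^j+d\,r_k(Q_d).\]
If $j\ge c(1+\log k)$ for a suitable $c$, the first term on the right is at most $c_2d^2/2$. Then $r_k(Q_d)\ge c_2p^j/2$, and the theorem follows by duality.
\end{proof}

\section{SELMER GROUPS}

We now prove Theorem A. Put $W=E[p^\infty]$. Let $S$ be the set of primes dividing $pN_EN_A$, where $N_A$ is the conductor of $A$, and let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$ and $\infty$. Cohomology at archimedean places is killed by $2$, so we can ignore it.

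\subsection{ORDINARY AND MULTIPLICATIVE CASE}

Suppose that $E$ is not potentially supersingular at $p$. Over $\Q_p$, the module $W$ has a canonical quotient $W^-$ of corank one, on which inertia acts through a finite group. For a place $w$ above $S$, put $W_w=W^-$ if $w\mid p$ and $W_w=W$ otherwise.

For any local field $K\subset F_{\infty,w}$, the kernel of $\HC^1(K,W)\to\HC^1(K,W_w)$ contains the Kummer image, and the quotient has bounded exponent. Indeed, both groups vanish if $w\nmid p$. If $w\mid p$, then by \cite[Section 2]{Gr} the index is $1$ for split multiplicative reduction, and for good ordinary reduction it is the $p$-part of the number of points on the reduced curve. The residue field of $F_{\infty,w}$ is finite by Lemma \ref{dec}(3). The general case follows by restriction and corestriction, since the Kummer image is divisible.

Define
\[\cS=\ker\Big(\HC^1(\Q_S/F_\infty,W)\to\prod_{w\mid S}\HC^1(F_{\infty,w},W_w)\Big),\qquad X=\cS^\vee.\]

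\begin{proposition}\label{big}
The $\Lambda$-module $X$ is finitely generated, and $X/X[p^\infty]$ has dimension at least $3$.
\end{proposition}

\begin{proof}
Let $C$ be the Pontryagin dual of the direct limit over $n$ of the mapping fibres of
\[R\Gamma(\Q_S/F_n,W)\to\bigoplus_{v\mid S}R\Gamma(F_{n,v},W_v).\]
Let $T$ and $T_v$ be the Tate modules of $W$ and $W_v$, and let $K=F_{n_0}$, a totally imaginary field. For a finite $\Lambda$-module $N$, the complex $R\Hom_\Lambda(C,N)$ is the mapping fibre of
\[R\Gamma(\Q_S/K,T\otimes N)\to\bigoplus_{v\mid S}R\Gamma(K_v,T_v\otimes N).\]
This is the usual descent for Selmer complexes; see \cite[Chapter 8]{Ne} and \cite[Section 1.6]{FK}. For $N=\F_p$, its cohomology is finite and lies in degrees $0$ to $3$. Its Euler characteristic is zero, since Tate's formulas give $-[K:\Q]$ for both the global and the local term. So $C$ is represented by a complex
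\[P_3\xrightarrow{\partial_3}P_2\xrightarrow{\partial_2}P_1\xrightarrow{\partial_1}P_0\]
of finitely generated free $\Lambda$-modules whose ranks have alternating sum zero.

The cokernel of $\partial_1$ is dual to a subgroup of $W(F_\infty)$, so it is finite. By Poitou--Tate duality, $\HC^3(R\Hom_\Lambda(C,N))$ is a quotient of $\Hom_U(N,W(F_\infty))^\vee$, so it is killed by $\#W(F_\infty)$. Taking $N=\Lambda/\m^d$ and passing to the limit, the same integer kills the cokernel of $\Hom(P_2,\Lambda)\to\Hom(P_3,\Lambda)$. After inverting $p$, then, $\partial_1$ is surjective and $\partial_3$ is split injective. Thus $\widetilde X=\HC_1(C)[1/p]$ is the cokernel of a map
\[f:(\coker\partial_3)[1/p]\to(\ker\partial_1)[1/p]\]
between projective $\Lambda[1/p]$-modules of equal rank.

The definition of $C$ gives an exact sequence
\[0\to X\to\HC_1(C)\to\bigoplus_{v\mid S}\Lambda\otimes_{\Z_p[[\Gamma_w]]}W_w(F_{\infty,w})^\vee,\]
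with one $w$ chosen above each place $v$ of $K$. So $X$ is finitely generated. The last term is $\Lambda$-torsion: either $\Gamma_w$ is infinite, or $w\nmid p$ and $W(F_{\infty,w})$ is finite.

Suppose that $\dim X/X[p^\infty]\le2$. Then $\widetilde X$ is torsion, so $f$ is injective and $\widetilde X$ has projective dimension at most $1$. By \eqref{pure}, its submodule $X[1/p]$ is zero. But the point of Proposition \ref{point} gives a copy of $\Q_p/\Z_p$ in $\cS$, by \eqref{res}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A in this case]
Let $\cS_n\subset\HC^1(\Q_S/L_n,W)$ be the inverse image of $\cS$. Theorem \ref{alg}, Proposition \ref{big} and \eqref{res} give
\begin{equation}\label{Sn}
r_k(\cS_n)\ge p^{n-k-c}\qquad\text{for }n\ge k+c(1+\log k).
\end{equation}
Let $u$ be a place of $L_n$ above $S$ and let $w\mid u$. The image $x_u\in\HC^1(L_{n,u},W_w)$ of a class $x\in\cS_n$ lies in
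\[Z_u=\HC^1\big(D_w\cap H_n,\,W_w(F_{\infty,w})\big).\]
If all the $x_u$ have bounded order, then a bounded multiple of $x$ lies in $\Sel^{p^\infty}(E/L_n)$. We distinguish four kinds of places.

(a) Suppose that $\dim D_w\ge2$. There are boundedly many such $u$, by Lemma \ref{dec}(4). Also $r_1(Z_u)$ is bounded, since closed subgroups of $G$ have boundedly many generators. So imposing $x_u=0$ at all these places lowers $r_k$ by a bounded amount.

(b) Suppose that $w\nmid p$ and $\dim D_w\le1$. Then $F_\infty/F_{n_0}$ is unramified at $w$. The group $Z_u$ embeds in $\HC^1(L_{n,u},E)$, and over $L_{n,u}F_{n_0,w}$ its classes are split by an unramified extension. There they are killed by the order of the geometric component group of $E$ over $F_{n_0,w}$, by \cite[I.3.8]{Mi}. So $Z_u$ has bounded exponent.

(c) Suppose that $w\mid p$, $\dim D_w=1$, and $E$ is potentially good ordinary. Then $W^-(F_{\infty,w})$ is finite, because the residue field of $F_{\infty,w}$ is finite. So $Z_u$ has bounded exponent.

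If only these kinds occur, which is so when $\nu=1$, we obtain $r_k(\Sel^{p^\infty}(E/L_n))\ge r_{k+c}(\cS_n)-c$. The theorem then follows from \eqref{Sn}.

(d) Suppose that $w\mid p$, $\dim D_w=1$, and $E$ is potentially multiplicative. Then $\nu=2$. The Galois action on $W^-$ has finite image, so we may assume that $\Gamma_w$ acts trivially on $W^-(F_{\infty,w})$. As in (a), we impose $x_u=0$ at the boundedly many exceptional places. Let $u$ be any other place above $p$ and suppose that $p^kx=0$. The restriction of $x_u$ to $\Gamma_w\cap H_n$ is a homomorphism killed by $p^k$, so it vanishes on $\Gamma_w\cap H_{n+k}$ by Lemma \ref{dec}(5). Over $L_{n+k}$, the local classes of $x$ above $u$ are therefore killed by $[D_w:\Gamma_w]$. Hence
\[r_k\big(\Sel^{p^\infty}(E/L_{n+k+c})\big)\ge r_{k+c}(\cS_n)-c,\]
and \eqref{Sn} again gives the theorem.
\end{proof}

\subsection{SUPERSINGULAR CASE}

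Suppose now that $E$ is potentially supersingular at $p$. Fix $n_1\ge n_0$ and a place $u_1\mid p$ of $L_{n_1}$. If $\dim D_w=1$ for $w\mid p$, we choose $u_1$ not exceptional. This is possible for large $n_1$, since the exceptional places are bounded in number and in local degree.

\begin{proposition}\label{local}
Let $w\mid u_1$, $m\ge c$ and $n\ge m+\nu k+c$. Then the image of $\HC^1(L_{m,w},E)[p^k]$ in $\HC^1(L_{n,w},E)$ has bounded exponent.
\end{proposition}

\begin{proof}
Let $\KK$ be the compositum of $F_{n_0,w}$ with a fixed Galois extension of $\Q_p$ over which $E$ has good reduction. Taking $n_0$ large, we may assume that $\KK_\infty=\KK F_{\infty,w}$ is totally ramified over $\KK$ with group $\Gamma=\Gamma_w$. Put $\Gamma(n)=\Gamma\cap U_n$ and $J_n=\Gamma\cap H_n$. The fixed field of $J_n$ is $\KK_n=\KK L_{n,w}$, and we call its ring of integers $\oo_n$. Let $f=1$ if $\dim\Gamma=1$, and $f=2$ otherwise. Note that $2/f\le\nu$. For $n\ge c$ we have
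\begin{equation}\label{star}
\Gamma(n)\subset J_n\subset\Gamma(n-c)J_{n+1},\qquad[J_n:J_{n+1}]=p^f.
\end{equation}
In dimension $1$ this follows from Lemma \ref{dec}(5). In dimension $2$ we have $J_n=\Gamma(n)$, and in dimension $3$ we have $J_n=(\Gamma\cap A_\infty)U_n$. The places above $p$ are all conjugate over $\Q$, so the constants here and below are uniform in $w\mid u_1$.

Let $e$ be the absolute ramification index of $\KK$. Sen's theorem \cite{Sen} says that the upper ramification groups satisfy $\Gamma^{en+c}\subset\Gamma(n)\subset\Gamma^{en-c}$ for large $n$. We draw two consequences.

First, the different of $\KK_n/\KK$ has $p$-adic valuation
\[\frac1e\int_{-1}^\infty\big(1-[\Gamma^tJ_n:J_n]^{-1}\big)\,dt;\]
see \cite[Section 2]{CG}. By \eqref{star}, the index is $1$ for $t\ge en+c$, and it is always at least $p^{n-t/e-c}$. So this valuation is $n+O(1)$, which gives
\begin{equation}\label{trace}
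\Tr_{\KK_n/\KK_m}(\oo_n)\subset p^{n-m-c}\oo_m.
\end{equation}
Secondly, in $\Gamma/\Gamma(n)$ the ramification group with upper index $en-c$ has lower index
\[\int_0^{en-c}[\Gamma:\Gamma^t\Gamma(n)]\,dt\gg[\Gamma:\Gamma(n)].\]
By \eqref{star}, the conjugates of $x\in\oo_n$ over $\KK_{n-2}$ are its images under elements of $\Gamma(n-c)$. So they are all congruent to $x$ modulo $p^\epsilon$, for some $\epsilon>0$ independent of $n$. We take $\epsilon\le1/e$. In particular,
\[x^{p^{2f}}\equiv\Nm_{\KK_n/\KK_{n-2}}(x)\pmod{p^\epsilon}.\]

The formal group $\hat E$ over $\KK$ has height two. So $[p^f](x)$ is congruent modulo $p^\epsilon$ to an integral power series in $x^{p^{2f}}$. Hence, for $P\in\hat E(\KK_n)$, the point $p^fP$ differs from a point of $\hat E(\KK_{n-2})$ by a point whose parameter has valuation at least $\epsilon$. Writing $\mathcal L_n=\log\hat E(\KK_n)$, we get
\[p^f\mathcal L_n\subset\mathcal L_{n-2}+p^{-c}\oo_n.\]
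Let $\mathcal T_j$ be the trace of $\mathcal L_{m+2j}$ down to $\KK_m$. As $[\KK_n:\KK_{n-2}]=p^{2f}$, the last inclusion and \eqref{trace} give $\mathcal T_j\subset p^f\mathcal T_{j-1}+p^{2j-c}\oo_m$. Since $f\le2$ and $p^2\oo_m\subset\mathcal L_m$, induction yields
\[\mathcal T_j\subset p^{fj-c}\mathcal L_m.\]

The kernel of the logarithm on $\hat E(\KK_\infty)$ is finite. Indeed, by \cite[Chapter IV, A.2.2]{Se}, the local Galois action on $T_pE\otimes\Q_p$ has as its Lie algebra either $\mathfrak{gl}_2$ or a non-split Cartan algebra. The action is thus irreducible, so it would factor through $\Gamma$ if $W(\KK_\infty)$ were infinite. But neither algebra is a subquotient of $\mathfrak{sl}_2$.

It follows that, if $fj\ge k+c$, a bounded multiple of $\Nm_{\KK_{m+2j}/\KK_m}E(\KK_{m+2j})$ lies in $p^kE(\KK_m)$. Under Tate local duality, the norm is adjoint to restriction. So the image of $\HC^1(\KK_m,E)[p^k]$ in $\HC^1(\KK_{m+2j},E)$ has bounded exponent. As $[\KK_n:L_{n,w}]$ is bounded, this proves the proposition.
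\end{proof}

\begin{proof}[Proof of Theorem A in this case]
By the global Euler characteristic formula, $\HC^1(\Q_S/L_m,W)$ has corank at least $[L_m:\Q]$. The corank of $\HC^1(L_{m,u},E)[p^\infty]$ is $[L_{m,u}:\Q_p]$ if $u\mid p$, and zero otherwise. So the classes that satisfy the Selmer condition at every place not above $u_1$ form a group $Z$ of corank at least
\[\sum_{u\mid u_1}[L_{m,u}:\Q_p]\ge[L_m:L_{n_1}]=p^{2(m-n_1)}.\]
By Proposition \ref{local}, a bounded multiple of $Z[p^k]$ restricts into $\Sel^{p^\infty}(E/L_n)$ when $n\ge m+\nu k+c$. The kernel of restriction has bounded exponent, by \eqref{res}. Applying this with $k+c$ in place of $k$ gives $r_k(\Sel^{p^\infty}(E/L_n))\ge p^{2(n-\nu k-c)}$.
\end{proof}

The upper bound quoted in the introduction holds for every $E$. By Shapiro's lemma, $\Sel^p(E/L_n)$ embeds in $\HC^1(\Q_S/F,E[p]\otimes\F_p[G/H_n])$. This group has dimension $O([G:H_n])$, because $\F_p[[G]]$ has only finitely many simple modules.

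\section{DERIVATIVES}

In this section we prove Theorem B. If $p\nmid N_E$, then $E(F)$ contains a modular point of infinite order by \cite[Theorem 2.1]{Hat}, since $j(A)\notin\frac12\Z$. So $E(L_n)/p^nE(L_n)$ already has an element of order $p^n$. Assume from now on that $p\mid N_E$, and let $\pi$ be the map of Section 2.

Choose a basis $e_1,e_2$ of $T_pA=\OO$ with $e_1$ spanning $T_p\mu_{p^\infty}$, and put $\tau=-e_2/e_1$. Then $\tau-\bar\tau$ is a unit. On $\PR(T_pA)=\OO^\times/\Z_p^\times$ consider the homomorphism
\[\lambda(z)=\frac{\log(z/\bar z)}{p(\tau-\bar\tau)}\in\Z_p.\]
Choose $\lambda_n\in I$ that is congruent to $\lambda$ modulo $p^n$ and factors through $\PR^1(\Z/p^{n+1}\Z)$. For $g\in\Gal(F_n/L_n)\subset A_n$, the function $g\lambda_n-\lambda_n$ is a constant plus $p^nf_g$, where $f_g\in I$ is determined up to a constant. Choose $R\in E(\overline\Q)\otimes\Z_p$ with $p^nR=\pi(\lambda_n)$. Then
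\[g\mapsto gR-R-\pi(f_g)\]
defines a class $\kappa_n\in\HC^1(L_n,E[p^n])$. This is an explicit form of the derivative class of \cite{Wu} and \cite{Hat}. Theorem B is the combination of the next two lemmas.

\begin{lemma}
The class $\kappa_n$ has order $p^n$.
\end{lemma}

\begin{proof}
Let $Z\subset I/pI$ be the $G$-submodule of functions whose image under $\pi$ is divisible by $p$ modulo torsion. The restriction of $\kappa_n$ to $F_n$ is the Kummer class of $\pi(\lambda_n)$. So if $p^{n-1}\kappa_n=0$, then $Z$ contains $\lambda$ modulo $p$.

Give the line through $xe_1+e_2=e_1(x-\tau)$ the coordinate $x$. By Proposition \ref{pdiv}, $Z$ is stable under translation by $\Z_p$. Hence it contains $\lambda(x+p)-\lambda(x)$. Modulo $p$, this function vanishes off $\Z_p$, and on $\Z_p$ it equals
\[\psi(x)=\frac1{\tau-\bar\tau}\Big(\frac1{x-\tau}-\frac1{x-\bar\tau}\Big).\]
We view $\psi$ as a function on $\F_p$. From $\sum_{x\in\F_p}(x-\tau)^{-1}=(\tau^p-\tau)^{-1}$ in $\OO/p$, we get
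\[\sum_{x\in\F_p}\psi(x)=-2(\tau-\bar\tau)^{-2}\ne0.\]
So $\psi$ is a unit in the local ring $\F_p[\Z/p\Z]$, and its translates span all functions on $\F_p$. Thus $e_D\in Z$ for every subgroup $D\ne\mu_p$ of order $p$. This contradicts Proposition \ref{pdiv}.
\end{proof}

\begin{lemma}
The class $\kappa_n$ lies in $\Sel^{p^n}(E/L_n)$.
\end{lemma}

\begin{proof}
The image of $\kappa_n$ in $\HC^1(L_n,E)$ is inflated from the cocycle $g\mapsto-\pi(f_g)$ on $\Gal(F_n/L_n)$. As $p$ is odd, we need only show that it is trivial at each finite place $w$. If $A$ is potentially multiplicative at $w$, and in particular if $w\mid p$, then $D_w$ lies in a Borel subgroup. The place then splits completely in $F_n/L_n$.

Otherwise $w\nmid p$ and $A$ is potentially good at $w$. We may restrict to $L_nF_0$, whose degree over $L_n$ divides $p+1$. As $U_0$ is a torsion-free pro-$p$ group, $F_{\infty,w}/F_{0,w}$ is unramified, and its group $\Gamma=D_w\cap U_0$ is trivial or isomorphic to $\Z_p$. If $\Gamma$ fixes a point of $\PR(T_pA)$, the place splits completely in $F_n/L_nF_0$.

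If not, $\Gamma$ acts freely on $\PR(T_pA)$, since its non-trivial elements have proportional logarithms and hence the same fixed points. Let $\Phi$ be the $p$-part of the geometric component group of $E$ over $F_{0,w}$. The map $I\to\Phi$ induced by $\pi$ is invariant under an open subgroup $\Gamma'$ of $\Gamma$. Given $f\in I$, shrink $\Gamma'$ so that it fixes $f$. For large $i$, the function $f$ factors through $\PR^1(\Z/p^i\Z)$, and by freeness and compactness every $\Gamma'$-orbit on this set has length divisible by $\#\Phi$. So $f$ maps to zero in $\Phi$.

Our cocycle therefore takes values in the identity component of the N\'eron model. By Lang's theorem, the identity component has trivial $\HC^1$ for unramified extensions \cite[I.3.8]{Mi}.
\end{proof}

\section{EXAMPLES}

We end with some cases of the theorems. Curves are named by their Cremona labels.

\begin{example}
Let $E=A$ be the curve $11a3$, given by $y^2+y=x^3-x^2$, and let $p=11$. Then $F=\Q$, and \cite{Hat} gives one element of order $11^n$ in $\Sel^{11^n}(E/L_n)$. By Theorem A, this group has order at least $11^{11^{n-c}}$ for large $n$. It also has $11^{n-k-c}$ independent elements of order $11^k$ for each $k\le n-c\log n$.
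\end{example}

Theorem B asks nothing of the bad primes other than $p$.

\begin{example}
Let $A$ be the curve $11a1$, for which $\ord_{11}j(A)=-5$, and let $p=11$. Let $E/\Q$ be any curve with multiplicative reduction at $11$. The curves with a rational $11$-isogeny have integral $j$-invariant, so $E$ is not among them. Hence $\Sel^{11^n}(E/L_n)$ has an element of order $11^n$ for all $n\ge1$.
\end{example}

Finally, here is a case in which the order of growth is determined.

\begin{example}
Let $E=A$ be the curve $11a3$ and let $p$ be $2$ or $19$, both of which are supersingular primes. Then $\dim_{\F_p}\Sel^p(E/L_n)$ lies between two positive multiples of $[L_n:\Q]$ for all large $n$.
\end{example}

\end{document}
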